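# Splitting Diagrams and Deterministic Monoidal Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Earnshaw and Sobociński that a regular monoidal language is deterministically recognizable if its syntactic pro is a cartesian restriction prop. The transitions are chosen arbitrarily, one generator at a time, and a single induction shows that every choice works. The argument needs only a weaker hypothesis, which also covers word, bottom-up tree and convex automata.

## 1 Introduction

Monoidal automata read planar string diagrams by passing states along their wires. Unlike automata on words, they cannot always be determinized: a box with several outputs may correlate the states on those outputs. Earnshaw and Sobociński [3, §7.2] showed that a regular monoidal language does have a deterministic automaton when its syntactic pro has cartesian restriction structure.

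Their proof constructs an action of the whole syntactic pro by partial functions. It must then check that this action preserves identities, composition and monoidal product. It also draws on lemmas about local finiteness, recognition by the syntactic morphism, and closure under products and factors.

In this paper we dispense with the action and with these lemmas. An automaton is specified on generators, so its transitions need not satisfy any equations. At each generator we simply replace the diagram read so far by *any* equivalent product of one-wire diagrams. The cartesian restriction structure is used once, to show that such a product exists. Section 3 recalls the definitions, Section 4 contains the entire proof, and Section 5 gives some further consequences.

## 2 Related work

Earnshaw and Sobociński [3] introduced the definitions used here. The theorem is theirs, as is the idea of taking syntactic classes of diagrams $0\to1$ as states. Their verification that identities are preserved needs a small repair, which we describe in Appendix A; our argument has no such step. The theory is developed further in [4] and in Earnshaw's thesis [2]. We know of no other proof of the theorem, but our comparison is with [3], and we have not checked the full texts of those later accounts.

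Nerode [8] built automata whose states are classes of prefixes, and the same method is standard for bottom-up tree automata [7]. Our induction follows this pattern. What we add is that, for a generator with several outputs, an arbitrary factorization serves as a transition, with no need for uniqueness or coherence.

Fox [5] showed that natural comonoids make a monoidal product cartesian. Cockett and Lack [1] treat the partial case, and Fritz [6, Remark 10.13] gives the analogue for deterministic morphisms in Markov categories. Lemma 7 is the familiar calculation behind these results, which we reproduce in full.

## 3 Monoidal automata and the syntactic pro

We use the definitions of [3]. A *pro* is a strict monoidal category whose objects are the natural numbers under addition, and a *prop* is a symmetric pro. We write $f;g$ for "first $f$, then $g$".

### 3.1 Monoidal automata

**Definition 1.** A *monoidal alphabet* $\Gamma$ is a finite set of generators $\gamma:n\to m$, where $n$ is the *arity* and $m$ the *coarity*. Morphisms of the free pro $\mathscr F\Gamma$ are *diagrams*, and diagrams $0\to0$ are *scalars*. A *monoidal language* is a set of scalars.

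By the interchange law, every diagram is a composite of zero or more *layers* $\mathrm{id}_i\otimes\gamma\otimes\mathrm{id}_j$ with $\gamma\in\Gamma$.

**Definition 2.** A *monoidal automaton* $\Delta$ consists of a finite set $P$ and a relation $\Delta_\gamma\subseteq P^n\times P^m$ for each generator $\gamma:n\to m$. It is *deterministic* if each $\Delta_\gamma$ is a partial function.

Since $\mathscr F\Gamma$ is free, any such data assigns a relation $\Delta_x$ to every diagram $x$, with $;$ interpreted as relational composition and $\otimes$ as the product of relations. As $P^0$ is a singleton, a scalar denotes either the identity relation, in which case it is *accepted*, or the empty relation. A language is *regular* if it is the set of scalars accepted by some automaton. It is *deterministically recognizable* if that automaton can be taken deterministic.

### 3.2 The syntactic pro

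**Definition 3.** A *context* for diagrams $x:n\to m$ is an operation
$$C[x]=f;(\mathrm{id}_i\otimes x\otimes\mathrm{id}_j);g,$$
where $f:0\to i+n+j$ and $g:i+m+j\to0$. Given a language $L$, parallel diagrams are *equivalent*, written $x\equiv y$, if $C[x]\in L\iff C[y]\in L$ for every context $C$. The *syntactic pro* of $L$ is $\mathscr F\Gamma/{\equiv}$.

The relation $\equiv$ is a congruence, because anything composed or tensored with $x$ can be absorbed into the context.

**Observation 4.** If $L$ is the language of $\Delta$, then $\Delta_x=\Delta_y$ implies $x\equiv y$ for parallel $x,y$. Indeed, $\Delta_{C[x]}$ depends on $x$ only through $\Delta_x$.

### 3.3 Cartesian restriction props

**Definition 5.** A *cartesian restriction prop* is a prop, with symmetry $\sigma$, in which each object $n$ has a commutative comonoid structure $c_n:n\to n+n$, $e_n:n\to0$. These structures are required to be coherent,
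$$c_{a+b}=(c_a\otimes c_b);(\mathrm{id}_a\otimes\sigma_{a,b}\otimes\mathrm{id}_b),\qquad e_{a+b}=e_a\otimes e_b,$$
and $c$ is required to be natural: $f;c_m=c_n;(f\otimes f)$ for all $f:n\to m$.

## 4 Deterministic recognizability by splitting

For a word $w=x_1\cdots x_k$ of diagrams $0\to1$, write $\overline w=x_1\otimes\dots\otimes x_k$. For the empty word, $\overline w=\mathrm{id}_0$.

**Definition 6.** A diagram $x:0\to m$ *splits*, relative to a language, if $x\equiv\overline w$ for some word $w$ of $m$ diagrams $0\to1$.

### 4.1 Copying gives splitting

**Lemma 7.** *In a cartesian restriction prop, every morphism $x:0\to m$ with $m\geqslant1$ is a monoidal product of $m$ morphisms $0\to1$.*

*Proof.* Let $m=a+b$, and put $p=\mathrm{id}_a\otimes e_b$ and $p'=e_a\otimes\mathrm{id}_b$. Coherence, naturality of $\sigma$, and the counit laws give
$$c_m;(p\otimes p')=(c_a\otimes c_b);(\mathrm{id}_a\otimes e_a\otimes e_b\otimes\mathrm{id}_b)=\mathrm{id}_m.$$
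So, by naturality of $c$,
$$x=x;c_m;(p\otimes p')=c_0;(x\otimes x);(p\otimes p')=(c_0;x;p)\otimes(x;p').$$
Take $a=1$ and induct on $m$, the case $m=1$ being trivial. ∎

### 4.2 Splitting gives a deterministic automaton

**Proposition 8.** *Let $L$ be a regular monoidal language. Suppose that $\overline q;\gamma$ splits for every generator $\gamma:n\to m$ with $m\geqslant1$ and every word $q$ of $n$ diagrams $0\to1$. Then $L$ is deterministically recognizable.*

*Proof.* Let $L$ be the language of $\Delta$, with state set $P$. Let $Q$ contain one diagram from each equivalence class of diagrams $0\to1$. By Observation 4, $|Q|\leqslant2^{|P|}$. Define a deterministic automaton $\delta$ on $Q$ as follows. For a generator $\gamma:n\to m$ and $q\in Q^n$,

> let $\delta_\gamma(q)$ be any $r\in Q^m$ such that $\overline q;\gamma\equiv\overline r$, and leave it undefined if there is none.

We claim that for every diagram $\beta:k\to0$ and every $w\in Q^k$,
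$$\delta_\beta(w)\text{ is defined}\iff\overline w;\beta\in L.\tag{$*$}$$
The case $k=0$ says that $\delta$ accepts exactly $L$.

We induct on the number of layers in an expression for $\beta$. If there are none, then $\beta=\mathrm{id}_0$, the word $w$ is empty, and both sides hold. Otherwise write $\beta=(\mathrm{id}_i\otimes\gamma\otimes\mathrm{id}_j);\beta'$ with $\gamma:n\to m$, and $w=uqv$ with $u,q,v$ of lengths $i,n,j$. Then
$$\overline w;\beta=\big(\overline u\otimes(\overline q;\gamma)\otimes\overline v\big);\beta'.\tag{$\dagger$}$$

- Suppose $\delta_\gamma(q)=r$. Replacing $\overline q;\gamma$ in $(\dagger)$ by the equivalent diagram $\overline r$ shows that $\overline w;\beta\in L$ if and only if $\overline{urv};\beta'\in L$. By induction, this holds if and only if $\delta_{\beta'}(urv)$, which is $\delta_\beta(w)$, is defined.

- Suppose $\delta_\gamma(q)$ is undefined, so that $\delta_\beta(w)$ is too. Then $\overline q;\gamma$ does not split, since the factors of a splitting could be replaced by their representatives in $Q$. So $m=0$ by hypothesis, and $\overline q;\gamma$ is a scalar inequivalent to $\mathrm{id}_0$. By Observation 4, $\Delta$ sends it to the empty relation. Hence $\Delta$ sends all of $(\dagger)$ to the empty relation, and $\overline w;\beta\notin L$. ∎

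**Theorem 9** (Earnshaw and Sobociński [3, §7.2]). *Every regular monoidal language whose syntactic pro admits a cartesian restriction prop structure is deterministically recognizable.*

*Proof.* By Lemma 7, applied in the syntactic pro, every diagram $0\to m$ with $m\geqslant1$ splits. Apply Proposition 8. ∎

## 5 Words, trees and convex automata

Proposition 8 also applies in cases where Theorem 9 does not.

**Example 10 (Words and trees).** If all generators have coarity at most $1$, the hypothesis of Proposition 8 holds trivially. This includes the word and bottom-up tree alphabets of [3, §4], so we recover the classical determinization theorems.

**Example 11 (Parity).** Take generators $s:0\to1$, $a:1\to1$ and $t:1\to0$, so that diagrams are disjoint unions of strands. Let $L$ consist of the scalars with an even number of $a$'s on every strand. A two-state automaton recognizes $L$, and Example 10 applies. However, the syntactic pro has no comonoid on the object $1$.

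To see this, note that any diagram $1\to2$ has an output that does not lie on the strand of the input. One of the counit laws would therefore give $\mathrm{id}_1\equiv x$ for some $x$ whose input and output lie on different strands. Membership of $s;a^i;x;a^j;t$ in $L$ is then the conjunction of a condition on $i$ and a condition on $j$. It holds for $(i,j)=(0,0)$ and $(1,1)$, hence for $(0,1)$. This contradicts $s;a;t\notin L$.

The other sufficient condition in [3, §7.1] is *convexity*, under which transitions carry products of subsets to products of subsets. It too is a case of splitting.

**Corollary 12.** *Let $\Delta$ be an automaton with state set $P$. Suppose that for each generator $\gamma:n\to m$ with $m\geqslant1$, the image under $\Delta_\gamma$ of any product of $n$ subsets of $P$ is a product of $m$ subsets of $P$. Then the language of $\Delta$ is deterministically recognizable.*

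*Proof.* Enlarge the alphabet and the automaton by a generator $k_B:0\to1$ denoting $B$, for each $B\subseteq P$. The new generators have coarity $1$, so they satisfy the hypothesis of Proposition 8. For an old generator $\gamma$ with $m\geqslant1$, each diagram $\overline q;\gamma$ denotes a product $B_1\times\dots\times B_m$. By Observation 4, it is equivalent to $k_{B_1}\otimes\dots\otimes k_{B_m}$ relative to the enlarged language. Proposition 8 gives a deterministic automaton for that language, and we delete the transitions of the new generators. ∎

## 6 Conclusion and future work

Both sufficient conditions of [3] follow from one property: the output of each generator can be described, up to syntactic equivalence, one wire at a time.

Over a fixed alphabet this property is not necessary. With one generator $0\to2$ and one generator $2\to0$, the language of all scalars has a one-state deterministic automaton, yet by parity there are no diagrams $0\to1$ to split into. The proof of Corollary 12 shows how extra generators can supply missing factors. It would be interesting to determine, from the language alone, when finitely many suffice.

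## References

1. R. Cockett and S. Lack. Restriction categories III: colimits, partial limits and extensivity. *Mathematical Structures in Computer Science* 17(4):775–817, 2007.
2. M. Earnshaw. *Languages of String Diagrams*. PhD thesis, Tallinn University of Technology, 2025.
3. M. Earnshaw and P. Sobociński. Regular monoidal languages. In *MFCS 2022*, LIPIcs 241, 44:1–44:14, 2022. Section references are to arXiv:2207.00526.
4. M. Earnshaw and P. Sobociński. Regular planar monoidal languages. *Journal of Logical and Algebraic Methods in Programming*, 2024.
5. T. Fox. Coalgebras and cartesian categories. *Communications in Algebra* 4(7):665–667, 1976.
6. T. Fritz. A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics. *Advances in Mathematics* 370:107239, 2020.
7. F. Gécseg and M. Steinby. *Tree Automata*. arXiv:1509.06233, 2015.
8. A. Nerode. Linear automaton transformations. *Proceedings of the American Mathematical Society* 9(4):541–544, 1958.

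## A Details for Section 2

Nothing above depends on this appendix. In [3, §7.2 and Appendix D], the states are all classes of diagrams $0\to1$. A morphism $\beta$ of positive coarity acts on a tuple $q$ by forming $\overline q;\beta$ and, for each output, discarding the others. For $\mathrm{id}_2$ to act as the identity, one needs $q_1\otimes(q_2;e_1)=q_1$ for all states $q_1,q_2$. This can fail when $q_2;e_1$ is rejected.

For example, take generators $s:0\to1$, $t:1\to0$ and $z:0\to0$, and let $L$ be the regular language of scalars not containing $z$. Each hom-set of the syntactic pro has two elements, according to whether $z$ occurs. The $z$-free classes provide $\sigma$, $c$ and $e$, and each axiom holds because $z$ occurs on both sides or on neither. For $q_1=[s]$ and $q_2=[s\otimes z]$, we get $q_1\otimes(q_2;e_1)=q_2\neq q_1$.

The natural repair keeps only the states with $q;e_1=\mathrm{id}_0$, and leaves the action undefined when $\overline q;\beta;e_m\neq\mathrm{id}_0$. One must then verify the three preservation laws for this partial action. Proposition 8 requires neither the restriction nor the verification, since $(*)$ holds for all states and all choices of transitions.
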